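\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,booktabs}

\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A counterexample to Wilker's conjecture]{A counterexample to Wilker's conjecture on packing density for circular cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilker conjectured in the 1980s that no packing of $\mathbb{R}^3$ by congruent right circular cylinders, whatever their length, is denser than the hexagonal packing of circles, which has density $\pi/\sqrt{12}=0.906899\dots$. This paper disproves the conjecture. For every $0<t\le 1/250$, there is an explicit packing by cylinders of unit radius and length $t$ with density at least $0.90816-0.304\,t>\pi/\sqrt{12}$. The axes take only two directions. For sufficiently thin cylinders these directions can be arbitrarily close, and the circular base can be replaced by any ellipse.
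\end{abstract}

\maketitle

\section{Introduction}
Parallel circular cylinders can fill the fraction $\pi/\sqrt{12}$ of space and, by the planar circle packing theorem, no more. Wilker \cite{wilker} conjectured that congruent cylinders of any length obey the same bound when their axes are arbitrary; see also \cite{survey,kusner}. This value has also been taken as the close packing density of hard cylinders in statistical physics \cite{blaak}. A.~Bezdek and W.~Kuperberg \cite{bk90} proved the bound for bi-infinite cylinders. Kusner \cite{kusner} proved it for half-infinite cylinders, and obtained the upper bound $\pi/\sqrt{12}+10/t$ for unit radius and finite length $t$. The conjecture does not appear to have been decided for any finite length.

This paper shows that the conjecture is false for all sufficiently thin cylinders. The same packings contradict a conjecture of Kusner on the alignment of cylinders in dense packings. The proof is elementary, and its numerical part is a table of nine lines that can be checked by hand.

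The closest earlier result is another theorem of Bezdek and Kuperberg \cite{bk91}: a certain right \emph{elliptical} cylinder packs with density above $0.99$, and so more densely than its base. They also found packings of congruent ellipsoids that are denser than any sphere packing. In dimension eight, Gargava \cite{gargava} recently showed that a product of two four-dimensional balls has packing density greater than the product of the densities of its factors. None of these results applies to a circular cylinder. Two ingredients used below have precedents. Consecutive layers turned through a right angle occur in the ellipsoid packings of Donev, Stillinger, Chaikin and Torquato \cite{donev}, and the shortening of a row of circles by buckling is familiar from packings of a strip \cite{furedi}.

\subsection{Synopsis}
The construction starts from a non-parallel arrangement of density exactly $\pi/\sqrt{12}$. Think of the cylinders as coins of negligible thickness, standing on edge. A horizontal stack of such coins can undulate up and down without losing volume. Let $s$ be the $2$-periodic function equal to $\sqrt{1-x^2}$ on $[-1,1]$. Stacks that run side by side in the $y$-direction, with centers at height $g(y)$, fill the layer
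$$|z-g(y)|\le s(x).$$
Above it, place the layer $|z-d+g(x)|\le s(y)$, whose stacks run in the $x$-direction. The two layers do not overlap if $g+s\le d/2$. For $g(y)=\frac12(s(y+1)-s(y))$ this holds with $d=\sqrt3$, and the layers can be piled up indefinitely at that distance. The density is $\pi/(2\sqrt3)$.

Unlike the parallel packing, this arrangement has room to spare. Equality in $g+s\le\sqrt3/2$ holds only at half-integers, so coins near the crest or trough of a stack can move vertically. A row of coplanar coins there could buckle and become shorter. The rows at half-integers cannot, and they keep the stacks $2$ units apart.

The remedy is to let the stacks run slightly obliquely to the axes of their coins. A row then meets successive stacks at different phases of the undulation, so \emph{every} row passes through crests and troughs. At each passage one coin is pushed out of line and its neighbors close up. The mean spacing in a row falls by about $0.30\%$, while the distance between layers rises by only about $0.16\%$.

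\subsection{Objects considered}
Following \cite{kusner}, a \emph{$t$-cylinder} is a congruent copy of the product of the closed unit disk with an interval of length $t$. Its volume is $\pi t$, and its \emph{center} is the midpoint of its axis. The standard basis of $\mathbb{R}^3$ is $e_1,e_2,e_3$, and $e_3$ is vertical.

\subsection{Packings and densities}
A \emph{packing} is a family $\mathscr{C}=\{C_i\}$ of congruent convex bodies, no two of which share an interior point. Write $B(R)$ for the ball of radius $R$ about the origin. The \emph{upper density} of $\mathscr{C}$ is
$$\rho^+(\mathscr{C})=\limsup_{R\to\infty}\sum_{C_i\subseteq B(R)}\frac{\Vol(C_i)}{\Vol(B(R))}.$$
When the limit exists it is called the \emph{density}. Let $\delta(t)$ be the supremum of $\rho^+(\mathscr{C})$ over all packings by $t$-cylinders. Wilker's conjecture states that $\delta(t)=\pi/\sqrt{12}$ for all $t>0$.

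\section{The Main Results}
Throughout the paper, let
$$p=1.9868,\qquad q=0.12,\qquad w=\frac{p^2+q^2}{p}=1.9940478\dots.$$
The number $w$ will be the mean spacing of the cylinders in a row.

\begin{theorem}\label{main}
Fix $0<t\le 1/250$. Fix $d$ with $1.7348+0.58\,t\le d\le 2$. There is a packing of $\mathbb{R}^3$ by $t$-cylinders with density
$$\frac{\pi}{wd}.$$
Every axis is parallel to $e_1$ or to $e_2$, and every ball of radius $4$ contains cylinders of both kinds. If $t$ is rational, the packing is periodic.
\end{theorem}

The proof occupies Sections \ref{setup}, \ref{crossings} and \ref{density}.

\begin{corollary}\label{wilkerfalse}
Wilker's conjecture is false. For $0<t\le 1/250$,
$$\delta(t)\ge 0.90816-0.304\,t>\frac{\pi}{\sqrt{12}}.$$
\end{corollary}

\begin{proof}
Take $d=1.7348+0.58\,t$. Since $\pi/(1.7348\,w)=0.908165\dots$,
$$\frac{\pi}{wd}\ge\frac{\pi}{1.7348\,w}\left(1-\frac{0.58\,t}{1.7348}\right)\ge 0.90816-0.304\,t.$$
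The right-hand side is at least $0.906944$, while $\pi/\sqrt{12}<0.9069$.
\end{proof}

\begin{corollary}\label{limit}
The limit $\delta_0=\lim_{t\to0}\delta(t)$ exists, and $\delta_0=\sup_{t>0}\delta(t)\ge0.90816$.
\end{corollary}

\begin{proof}
A $T$-cylinder contains $\lfloor T/t\rfloor$ non-overlapping $t$-cylinders, so $\delta(t)\ge(1-t/T)\,\delta(T)$. Hence $\liminf_{t\to0}\delta(t)\ge\delta(T)$ for every $T$. The numerical bound comes from Corollary \ref{wilkerfalse}.
\end{proof}

At the end of \cite{kusner}, it is conjectured that a packing by $t$-cylinders can reach density $\pi/\sqrt{12}$ only if it has arbitrarily large regions in which the axes are as nearly parallel as one likes. This also fails for thin cylinders.

\begin{corollary}
Fix $0<t\le1/250$. There are packings by $t$-cylinders, with density equal to $\pi/\sqrt{12}$ and with density greater than $\pi/\sqrt{12}$, in which every ball of radius $4$ contains two cylinders with perpendicular axes.
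\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $d=\sqrt{12}/w=1.7372\dots$ and with $d=1.7348+0.58\,t\le1.73712$.
\end{proof}

\section{Set Up}\label{setup}
Fix $t$ and $d$ as in Theorem \ref{main}. In addition to $p$ and $q$, the construction uses the exact constants
$$\nu=0.11,\qquad J=0.024637,\qquad h=0.146,\qquad H=0.459.$$
They satisfy
\begin{equation}\label{constants}
p+\nu q=2,\qquad \nu p-4J=q,\qquad (2-J)^2+(H-h)^2=4.00002\ldots>4.
\end{equation}

Partition $\mathbb{R}$ into the consecutive half-open intervals
$$I_k=\left[\frac{kp}{4}-r_k,\ \frac{kp}{4}+r_k\right),\qquad
r_k=\begin{cases}q/2,&k\text{ even},\\ p/4-q/2,&k\text{ odd},\end{cases}$$
where $k\in\mathbb{Z}$. Each has length at least $q$. Let $\varphi$ be the odd function with $\varphi(\eta)=0.584\,\eta$ for $0\le\eta\le1/4$ and $\varphi(\eta)=h$ for $\eta\ge1/4$. For $y\in I_k$, define the \emph{drift} $\ell$ and the \emph{height} $g$ by
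$$\ell(y)=\nu y-kJ,\qquad
g(y)=\begin{cases}
-H,&k\equiv0\pmod 4,\\
\varphi(y-kp/4),&k\equiv1\pmod 4,\\
H,&k\equiv2\pmod 4,\\
-\varphi(y-kp/4),&k\equiv3\pmod 4.
\end{cases}$$
The short intervals, those with $k$ even, carry the coins that are pushed out of line.

\begin{definition}
The \emph{profile} $\Pi$ is the closure of $\{(y,\ell(y),g(y)):y\in\mathbb{R}\}$.
\end{definition}

\begin{lemma}\label{symmetry}
The drift, height and profile have the following properties.
\begin{enumerate}
\item[(a)] For all $y$, $\ell(y+p/2)=\ell(y)+q/2$ and $g(y+p/2)=-g(y)$.
\item[(b)] If $(y,\ell_0,g_0)\in\Pi$, then $(-y,-\ell_0,g_0)\in\Pi$.
\item[(c)] If $(y,\ell_0,g_0)\in\Pi$, then $|\ell_0-qy/p|\le J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translation by $p/2$ takes $I_k$ to $I_{k+2}$, and $\nu p/2-2J=q/2$. This gives (a). Negation takes the interior of $I_k$ to the interior of $I_{-k}$. On these interiors $\ell$ is odd and $g$ is even, so (b) follows by taking the closure. For $y\in I_k$, the second identity of (\ref{constants}) gives
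$$\ell(y)-\frac{qy}{p}=\frac{4J}{p}\left(y-\frac{kp}{4}\right),$$
and $|y-kp/4|\le p/4$. This gives (c).
\end{proof}

Let $a_1=(p,q,0)$ and $a_2=(-q,p,0)$. Define two broken curves
$$\Gamma=\{(-\ell(y),\,y,\,g(y)):y\in\mathbb{R}\},\qquad
\Gamma'=\{(x,\,\ell(x),\,d-g(x)):x\in\mathbb{R}\},$$
and a screw motion
$$S(x,y,z)=(y+p/2,\ -x+q/2,\ z+d).$$
The linear part of $S$ is a quarter turn about the vertical, taking $a_1$ to $-a_2$ and $a_2$ to $a_1$. By Lemma \ref{symmetry}(a),
\begin{equation}\label{invariance}
\Gamma+a_2=\Gamma,\qquad \Gamma'+a_1=\Gamma',\qquad S(\Gamma)=\Gamma'.
\end{equation}

For integers $m$ and $n$, the curve $\Gamma+na_1$ meets the plane $y=mt$ in the single point
\begin{equation}\label{centers}
c_{m,n}=\bigl(np-\ell(mt-nq),\ mt,\ g(mt-nq)\bigr).
\end{equation}

\begin{definition}
Let $C_{m,n}$ be the $t$-cylinder with center $c_{m,n}$ and axis parallel to $e_2$. The cylinders with a fixed $m$ form a \emph{row}. The \emph{layers} $\mathscr{L}_j$ and the family $\mathscr{C}$ are
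$$\mathscr{L}_j=\{S^j(C_{m,n}):m,n\in\mathbb{Z}\},\qquad \mathscr{C}=\bigcup_{j\in\mathbb{Z}}\mathscr{L}_j.$$
\end{definition}

\section{Rows and Crossings}\label{crossings}
\begin{proposition}\label{twolayers}
The cylinders of $\mathscr{L}_0\cup\mathscr{L}_1$ have mutually disjoint interiors.
\end{proposition}

Two cylinders in the same layer are handled by a planar computation. Two cylinders in different layers cross at right angles, and are handled by an inequality for pairs of points of the profile.

\begin{lemma}\label{rows}
The cylinders of $\mathscr{L}_0$ have mutually disjoint interiors. The first coordinates of consecutive centers in a row differ by $2$ or by $2-J$.
\end{lemma}

\begin{proof}
Row $m$ lies in the slab $|y-mt|\le t/2$, so different rows do not overlap. Within a row, it suffices to show that the centers are at least $2$ apart.

Put $y=mt-nq$ and suppose $y\in I_k$. Then
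$$c_{m,n+1}-c_{m,n}=\bigl(p+\ell(y)-\ell(y-q),\ 0,\ g(y-q)-g(y)\bigr).$$
Every interval has length at least $q$, so $y-q$ lies in $I_k$ or in $I_{k-1}$. In the first case the first coordinate is $p+\nu q=2$. In the second case it is $2-J$, and one of $k$, $k-1$ is even while the other is odd. One of the two heights is then $\pm H$ and the other lies in $[-h,h]$. By (\ref{constants}), the distance exceeds $2$.

Centers that are not consecutive have first coordinates differing by at least $2(2-J)>2$.
\end{proof}

\begin{lemma}\label{cross}
Let $P=(x,\ell_1,g_1)$ and $Q=(y,\ell_2,g_2)$ be points of $\Pi$. Let $u,v\in[-1,1]$ satisfy
$$|u-(x+\ell_2)|\le t/2,\qquad |v-(y-\ell_1)|\le t/2.$$
Then
\begin{equation}\label{crossineq}
g_1+g_2+\sqrt{1-u^2}+\sqrt{1-v^2}\le1.7348+0.58\,t.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to a bounded part of the profile.} By Lemma \ref{symmetry}(b), the point $P^*=(-x,-\ell_1,g_1)$ lies in $\Pi$. The substitution
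$$(P,Q,u,v)\longmapsto(Q,P^*,v,-u)$$
preserves the hypotheses and the left side of (\ref{crossineq}), and it takes $(x,y)$ to $(y,-x)$. After applying it at most three times, one may assume $x,y\ge0$. Lemma \ref{symmetry}(c) now gives
$$x\le1.002-\ell_2\le1.002+J<1.03,\qquad y\le1.002+\ell_1\le1.002+\frac{qx}{p}+J<1.1.$$

The part of $\Pi$ with first coordinate in $[0,1.1]$ is covered by six segments with the following endpoints. All coordinates are exact.

\begin{center}
\begin{tabular}{clrrr}
\toprule
Interval & Point & Parameter & Drift & Height\\
\midrule
$I_0$ & $P_1$ & $0$ & $0$ & $-0.459$\\
 & $P_2$ & $0.06$ & $0.0066$ & $-0.459$\\
$I_1$ & $P_3$ & $0.06$ & $-0.018037$ & $-0.146$\\
 & $P_4$ & $0.2467$ & $0.0025$ & $-0.146$\\
 & $P_5$ & $0.7467$ & $0.0575$ & $0.146$\\
 & $P_6$ & $0.9334$ & $0.078037$ & $0.146$\\
$I_2$ & $P_7$ & $0.9334$ & $0.0534$ & $0.459$\\
 & $P_8$ & $1.0534$ & $0.0666$ & $0.459$\\
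$I_3$ & $P_9$ & $1.0534$ & $0.041963$ & $0.146$\\
 & $P_{10}$ & $1.2401$ & $0.0625$ & $0.146$\\
\bottomrule
\end{tabular}
\end{center}

Group the segments into a low, a middle and a top part:
$$\mathsf{L}=P_1P_2\cup P_3P_4,\qquad \mathsf{M}=P_4P_5\cup P_5P_6,\qquad \mathsf{T}=P_7P_8\cup P_9P_{10}.$$
Each of $P$ and $Q$ lies in one of these parts, which leaves nine cases.

\emph{Step 2: Linearization.} For any $\lambda,\mu\ge0$, the Cauchy--Schwarz inequality gives
$$\sqrt{1-u^2}\le\sqrt{1+\lambda^2}-\lambda u,\qquad \sqrt{1-v^2}\le\sqrt{1+\mu^2}-\mu v.$$
Since $u\ge x+\ell_2-t/2$ and $v\ge y-\ell_1-t/2$, the left side of (\ref{crossineq}) is at most
\begin{equation}\label{linear}
N+F(P)+G(Q)+(\lambda+\mu)\,t/2,
\end{equation}
where
\begin{gather*}
N=\sqrt{1+\lambda^2}+\sqrt{1+\mu^2},\\
F(P)=g_1-\lambda x+\mu\ell_1,\qquad G(Q)=g_2-\mu y-\lambda\ell_2.
\end{gather*}
The functions $F$ and $G$ are linear. Their maxima on $\mathsf{L}$, $\mathsf{M}$ or $\mathsf{T}$ are therefore attained at the listed endpoints.

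\emph{Step 3: The nine cases.} For each case, the table gives a choice of $\lambda$ and $\mu$, the value of $N$, and the two maxima, each with a point at which it is attained. These three values are rounded toward $+\infty$, and $\Sigma$ is the sum of the rounded values.

\begin{center}
\small
\begin{tabular}{ccllcccc}
\toprule
$P$ & $Q$ & $\lambda$ & $\mu$ & $N$ & $\max F$ & $\max G$ & $\Sigma$\\
\midrule
$\mathsf{L}$ & $\mathsf{L}$ & $0$ & $0$ & $2.00000$ & $-0.14600\ (P_4)$ & $-0.14600\ (P_4)$ & $1.70800$\\
$\mathsf{L}$ & $\mathsf{M}$ & $0$ & $0.584$ & $2.15804$ & $-0.14454\ (P_4)$ & $-0.29007\ (P_4)$ & $1.72343$\\
$\mathsf{L}$ & $\mathsf{T}$ & $0$ & $2$ & $3.23607$ & $-0.14100\ (P_4)$ & $-1.40780\ (P_7)$ & $1.68727$\\
$\mathsf{M}$ & $\mathsf{L}$ & $0.584$ & $0$ & $2.15804$ & $-0.29007\ (P_4)$ & $-0.13546\ (P_3)$ & $1.73251$\\
$\mathsf{M}$ & $\mathsf{M}$ & $0.6405$ & $0.5135$ & $2.31168$ & $-0.30272\ (P_4)$ & $-0.27425\ (P_5)$ & $1.73471$\\
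$\mathsf{M}$ & $\mathsf{T}$ & $0.804$ & $2$ & $3.51920$ & $-0.33934\ (P_4)$ & $-1.45073\ (P_7)$ & $1.72913$\\
$\mathsf{T}$ & $\mathsf{L}$ & $2$ & $0$ & $3.23607$ & $-1.40780\ (P_7)$ & $-0.10992\ (P_3)$ & $1.71835$\\
$\mathsf{T}$ & $\mathsf{M}$ & $2$ & $0.364$ & $3.30026$ & $-1.38836\ (P_7)$ & $-0.24079\ (P_4)$ & $1.67111$\\
$\mathsf{T}$ & $\mathsf{T}$ & $2$ & $2$ & $4.47214$ & $-1.30100\ (P_7)$ & $-1.51460\ (P_7)$ & $1.65654$\\
\bottomrule
\end{tabular}
\end{center}

In the case $(\mathsf{M},\mathsf{M})$, the quantity (\ref{linear}) is at most $1.73471+0.577\,t$. In the other cases use $t/2\le0.002$. For $(\mathsf{M},\mathsf{T})$ it is at most $1.72913+0.005608$, and for $(\mathsf{M},\mathsf{L})$ it is at most $1.73251+0.001168$. In the remaining six cases it is at most $1.72343+0.008$. All three numbers are less than $1.7348$, so (\ref{crossineq}) holds in every case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twolayers}]
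Lemma \ref{rows} applies to $\mathscr{L}_0$ and to its congruent image $\mathscr{L}_1$. It remains to consider $C\in\mathscr{L}_0$ and $C'\in\mathscr{L}_1$. Their axes are parallel to $e_2$ and $e_1$ respectively, and their centers lie on $\Gamma+na_1$ and $\Gamma'+n'a_2$ for some integers $n,n'$. Translate both cylinders by $-na_1-n'a_2$. By (\ref{invariance}), the centers become
$$(-\ell(y),\,y,\,g(y))\qquad\text{and}\qquad(x,\,\ell(x),\,d-g(x))$$
for some real $x$ and $y$.

Suppose $(X,Y,Z)$ is interior to both, and put $u=X+\ell(y)$ and $v=Y-\ell(x)$. Then
\begin{align*}
|Y-y|&<t/2, & u^2+(Z-g(y))^2&<1,\\
|X-x|&<t/2, & v^2+(Z-d+g(x))^2&<1.
\end{align*}
Thus $u$ and $v$ satisfy the hypotheses of Lemma \ref{cross} with $P=(x,\ell(x),g(x))$ and $Q=(y,\ell(y),g(y))$. On the other hand,
$$d-g(x)-\sqrt{1-v^2}<Z<g(y)+\sqrt{1-u^2}.$$
Since $d\ge1.7348+0.58\,t$, this contradicts (\ref{crossineq}).
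\end{proof}

\section{Stacking of Layers and Density Calculation}\label{density}
\subsection{Stacking}
The isometry $S^j$ takes $\mathscr{L}_0\cup\mathscr{L}_1$ to $\mathscr{L}_j\cup\mathscr{L}_{j+1}$. By Proposition \ref{twolayers}, there is no overlap within a layer or between consecutive layers. The layer $\mathscr{L}_j$ lies in the slab $|z-jd|\le1+H$. Since $d>1+H$, layers whose indices differ by at least $2$ are disjoint. Hence $\mathscr{C}$ is a packing.

The axes are parallel to $e_2$ in even layers and to $e_1$ in odd layers. Fix a point of $\mathbb{R}^3$ and a parity. Some plane $z=jd$ with $j$ of that parity is within $d\le2$ of the point. By Lemma \ref{rows}, some center of $\mathscr{L}_j$ is then within
$$\sqrt{1+(t/2)^2+(2+H)^2}<2.7$$
of the point. The corresponding cylinder lies in the ball of radius $4$ about the point.

Suppose $t$ is rational. Choose a positive integer $M$ such that $Mp$ and $Mq$ are integer multiples of $t$. Translations by $Ma_1$ and $Ma_2$ preserve both $\Gamma+\mathbb{Z}a_1$ and the family of planes $y=mt$, so they preserve $\mathscr{L}_0$. The linear part of $S$ permutes $\pm Ma_1,\pm Ma_2$, so these translations preserve every layer. Finally, $S^4$ is the translation by $4de_3$. Hence $\mathscr{C}$ is periodic.

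\subsection{Density computation}
By (\ref{centers}) and Lemma \ref{symmetry}(c), the center $c_{m,n}$ is within $J+H$ of the point
$$\left(np-\frac{q}{p}(mt-nq),\ mt,\ 0\right)=n\,(w,0,0)+m\left(-\frac{qt}{p},\,t,\,0\right).$$
These points form a planar lattice with fundamental area $wt$. For $|jd|\le R$, the number of cylinders of $\mathscr{L}_j$ contained in $B(R)$ is therefore
$$\frac{\pi(R^2-j^2d^2)}{wt}+O(R),$$
uniformly in $j$, and the other layers contribute none. Summing over $j$ gives $\Vol(B(R))/(wtd)+O(R^2)$ cylinders. Each has volume $\pi t$, so $\mathscr{C}$ has density $\pi/(wd)$. This completes the proof of Theorem \ref{main}.

\section{Conclusions, applications, further questions}

\subsection{A rule of thumb}
The following approximate calculation is not part of the proof, but it explains the constants. Put $\tau=q/p$. The relation $p+\nu q=2$ gives
$$w=\frac{2(1+\tau^2)}{1+\nu\tau}\approx2\,(1-\nu\tau+\tau^2).$$
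The distance between layers is set by the case $(\mathsf{M},\mathsf{M})$, where $\lambda$ and $\mu$ are close to $(1\pm\nu)/\sqrt3$. This gives
$$d\approx\sqrt{1+\frac{(1+\nu)^2}{3}}+\sqrt{1+\frac{(1-\nu)^2}{3}}-\frac{1-t}{\sqrt3}\approx\sqrt3\left(1+\frac{\nu^2}{8}+\frac t3\right).$$
For $\tau=\nu/2$, the relative gain in density is about $\nu^2/8-t/3$. The step $H-h$ must be about $2\sqrt J\approx\sqrt\nu$, so the size of $\nu$ is limited by the room above a crest.

\subsection{Examples}
The theorem requires a diameter of at least $500$ times the thickness. This excludes actual coins but includes disks cut from common sheet materials.

\begin{center}
\begin{tabular}{lcccc}
\toprule
Item & Diameter & Thickness & $t$ & $\delta(t)\ge$\\
\midrule
Filter paper & 100 mm & 0.2 mm & $1/250$ & $0.90695$\\
Paper disk & 100 mm & 0.1 mm & $1/500$ & $0.90755$\\
Foil disk & 200 mm & 0.02 mm & $1/5000$ & $0.90810$\\
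\bottomrule
\end{tabular}
\end{center}

\subsection{Some further results}
Neither the right angle nor the roundness of the base is essential. In particular, the phenomenon found in \cite{bk91} for a special ellipse occurs for every ellipse.

\begin{theorem}\label{angle}
Fix an ellipse $E$ with semi-axes $1$ and $b>0$. Fix an angle $0<\theta\le\pi/2$ and a length $0<T\le(\sin\theta)/1000$. Right cylinders with base $E$ and length $T$ admit a packing with density greater than $\pi/\sqrt{12}$ in which the axes take two directions, at an angle $\theta$ to each other.
\end{theorem}

\begin{proof}
Define $t\in(0,1/1000)$ by $t\sin\theta=(1-t/2)\,T$. Let $\mathscr{C}$ be the packing of Theorem \ref{main} with $d=1.7348+0.58\,t$. Choose horizontal unit vectors $v_1,v_2$ at an angle $\theta$, and apply the linear map taking $e_1,e_2,e_3$ to $v_1,v_2,be_3$. The count of Section \ref{density} works equally well in large ellipsoids, so the image also has density $\pi/(wd)$.

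A cylinder with axis parallel to $e_2$ becomes a translate of $E_1+[-t/2,t/2]\,v_2$, where $E_1$ is the copy of $E$ centered at the origin with semi-axes $v_1$ and $be_3$. Write $v_2=v_1\cos\theta+n_1\sin\theta$, with $n_1$ a unit normal to the plane of $E_1$. For $|\sigma|\le t/2$, the vector $-\sigma v_1\cos\theta$ lies in $(t/2)E_1$. Hence $E_1+\sigma v_1\cos\theta$ contains $(1-t/2)E_1$. The image of the cylinder therefore contains a right cylinder with base $(1-t/2)E_1$, length $t\sin\theta$ and axis parallel to $n_1$. The same holds for the other family, with $v_1$ and $v_2$ exchanged.

Keep only these right cylinders, and dilate by $(1-t/2)^{-1}$. The result is a packing of the required kind, with density
$$\left(1-\frac t2\right)^2\frac{\pi}{wd}\ge0.999\,(0.90816-0.000304)>0.90694.\qedhere$$
\end{proof}

With $b=1$, Theorem \ref{angle} shows that Wilker's conjecture cannot be repaired by restricting the angles between axes to be smaller than some fixed positive constant.

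\subsection{Questions and Remarks}
The constants were chosen to keep Lemma \ref{cross} short, and neither $1/250$ nor $0.90816$ is expected to be optimal. By Corollary \ref{limit}, the supremum of the densities attainable by congruent circular cylinders is the thin limit $\delta_0$. Its value is not determined here.

The construction says nothing about long cylinders, since the steps between neighboring coins in a stack cost a fraction of the density proportional to $t$. In the other direction, the bound of \cite{kusner} shows that the excess $\delta(t)-\pi/\sqrt{12}$ tends to zero as $t$ grows. It remains open whether the excess vanishes for all sufficiently large $t$, or indeed for any finite $t$.

\end{document}
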